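\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\voc}[1]{\mathbf{V}[#1]}
\newcommand{\cost}[1]{\left\| #1 \right\|}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\card}{card}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]\textbf{Proof:}}
  {\hfill$\Box$\end{trivlist}}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\title{On the Vocabulary of Grammar-Based Codes\\
  and the Price of the End Marker}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of D\k{e}bowski's theorem about facts and
  words. It uses neither entropy nor ergodic theory. The grammar
  encoder reserves a codeword for an end marker and thereby wastes a
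  constant amount on every symbol that it writes. This alone forces
  the expected vocabulary size of a minimal grammar to be of order at
  least $n/\log^4 n$ infinitely often, for every stationary
  finite-energy source. The hypothesis about facts is thus
  superfluous. We also repair a faulty step of the original argument.
  Our proof covers every case in which that step is valid and every
  class of grammars proposed in the original paper. A separate example
  shows that a repair is necessary: the original wording admits an
  artificial class of grammars for which the claim is false.
\end{abstract}

\section{Introduction}

\begin{quotation}
``Mathematicians believe in [Zipf's law] because they think that
linguists have established it to be a linguistic law, and linguists
believe in it because they, on their part, think that mathematicians
have established it to be a mathematical law.''
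\begin{flushright}
G. Herdan, as quoted in \cite{Wyllys}
\end{flushright}
\end{quotation}

Our goal is to simplify the proof of the main result of \cite{D11},
known as the theorem about facts and words. It says that a text of
length $n$ which keeps describing $n^\beta$ independent facts must use
about $n^\beta/\log n$ distinct words or more, and it was offered as
an explanation of Herdan's law of vocabulary growth. We will deduce it
from a proposition that is both stronger and easier. Informally:
\begin{itemize}
\item[(H)] A stationary text without long repeats uses about
  $n/\log^4 n$ distinct words or more, for infinitely many $n$,
  whether it describes any facts or not.
\end{itemize}
Let us recall how words, texts, and facts are modeled. Throughout,
$\X$ is a finite alphabet.

\medskip
\textbf{The number of words in a text:} A \emph{grammar}
$\G=(\alpha_1,\dots,\alpha_V)$ is a list of rules $A_i\to\alpha_i$
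with $\alpha_i\in(\X\cup\{A_{i+1},\dots,A_V\})^*$. Each symbol derives
a unique string over $\X$, its \emph{expansion}, and $\G$
\emph{generates} the expansion of $A_1$. The other nonterminals are
\emph{secondary}. The number of words is modeled by the
\emph{vocabulary size} $\voc{\G}:=V$. A \emph{grammar transform}
$\Gamma$ assigns to each $w\in\X^+$ a grammar that generates $w$. An
\emph{admissibly minimal} transform chooses the grammar with the
shortest symbol-by-symbol encoding within a suitable class $\J$.
Subsection \ref{ssecDefs} gives the details.

\medskip
\textbf{The model of texts and facts:} The text is a stationary
process $(X_i)_{i\in\mathbb{Z}}$ over $\X$. It has \emph{finite
energy} if there are $K$ and $c\in(0,1)$ such that
\begin{align}
  \label{FE}
  P(X_{j+1:j+k}=u\mid X_{1:j}=w)\le Kc^{k}
\end{align}
for all $u\in\X^k$ and all $w\in\X^j$ of positive probability. It is
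\emph{strongly nonergodic} if there are independent fair bits $Z_k$,
the facts, and functions $s_k:\X^*\to\{0,1\}$ such that
$P(s_k(X_{t+1:t+n})=Z_k)\to1$ as $n\to\infty$, for all $k$ and $t$.
The facts described by $X_{1:n}$ form the set
$U_\delta(n):=\{k: P(s_k(X_{1:n})=Z_k)\ge\delta\}$.

\medskip
Here is \cite[Theorem 1]{D11}, with one added word that we explain
below.
\begin{theorem}
  \label{theoFacts}
  Suppose that a stationary, finite-energy, strongly nonergodic
  process over $\X$ satisfies
  \begin{align}
    \label{Premise}
    \liminf_{n\to\infty} n^{-\beta}\card U_\delta(n)>0
  \end{align}
  with $\beta\in(0,1)$ and $\delta\in(\frac12,1)$. Then every
  splittable admissibly minimal transform $\Gamma$ satisfies
  \begin{align}
    \label{Claim}
    \limsup_{n\to\infty}
    \E\left(\frac{\voc{\Gamma(X_{1:n})}}{n^\beta/\log n}\right)^p>0,
    \qquad p>1.
  \end{align}
\end{theorem}
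It follows at once from the formal version of (H):
\begin{theorem}
  \label{theoMain}
  For every stationary finite-energy process over $\X$ and every
  splittable admissibly minimal transform $\Gamma$,
  \begin{align}
    \label{Main}
    \limsup_{n\to\infty}\frac{\E\voc{\Gamma(X_{1:n})}}{n/\log^4 n}>0.
  \end{align}
\end{theorem}

The word \emph{splittable} corrects an error. The proof of
\cite[Theorem 6]{D11} asserts that every secondary nonterminal of a
minimal grammar occurs at least twice, since otherwise deleting it
would shorten the code. But the encoder of \cite{D11} indexes
nonterminals relative to the rule in which they stand, so substituting
a rule into an earlier one can lengthen the code. Splittability is a
closure property that holds whenever the assertion does. It also holds
for all three classes proposed in \cite{D11} (all grammars, flat
grammars, and block interleaved grammars), and for every class if the
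indexing is absolute. See Lemma \ref{lemSplittable}. Thus Theorem
\ref{theoFacts} covers every transform for which the original argument
is valid, and it closes the gap for the class of all grammars. Without
some such correction the statement cannot be proved, because it is
false:
\begin{theorem}
  \label{theoExample}
  There are a process satisfying the premise of Theorem
  \ref{theoFacts} with $\beta=0.98$ and a transform, admissibly
  minimal in the literal sense of \cite{D11}, for which (\ref{Claim})
  fails with $p=2$.
\end{theorem}

The argument of \cite{D11} passes from facts to redundancy, then to
mutual information, and then to words. It needs the ergodic
decomposition, mutual information between $\sigma$-algebras, and an
almost sure universality theorem built on \cite{NS}. Later versions,
which use other notions of a word, keep this chain \cite{D18,D22b}.
The closest work is \cite{D22}, which switches to absolute indexing,
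simplifies the proof of universality by ranking blocks, and compares
the growth exponents of redundancy and vocabulary size.

Our proof needs no bound in terms of facts, no universality theorem,
and no entropy. Its new step is to correct the code length for the
waste caused by the end marker and to compare the code with itself. We
borrow the ranking of blocks from \cite{D22}, the cutting of a grammar
and the summation over doubling lengths from \cite{D06,D11}, and the
bound for repeats from \cite{Shields,D11}. All of these are proved
below in the form that we need.

Lower bounds for the redundancy of parsing-based codes are known in
other settings \cite{Gan}. It is also known that positive entropy
alone forces about $\sqrt{n/\log n}$ nonterminals in irreducible
grammars \cite{D07,D11b}, and a spurious power law for minimal
grammars is given in \cite{D22}. We have not found the nearly linear
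bound (\ref{Main}) in the literature. It applies even to coin tossing,
which recalls Miller's random-typing objection to Zipf's law
\cite{Miller}. It also yields \cite[Theorem 3]{D11} for splittable
transforms. The link between facts and mutual information
\cite[Theorem 2]{D11} is neither used nor affected.

Section \ref{secProof} derives Theorems \ref{theoFacts} and
\ref{theoMain} from three inequalities. Two of them are proved in
Section \ref{secCodes} and the third in Appendix \ref{appRepeat}.
Section \ref{secExample} proves Theorem \ref{theoExample}. Nothing
else depends on that section.

\section{The proof of Theorems \ref{theoFacts} and \ref{theoMain}}
\label{secProof}

Write $\cost{\G}$ for the length of the encoding of $\G$, and let
\[
  f(n):=\frac1n\,\E\cost{\Gamma(X_{1:n})}
\]
be the expected code length per letter. Let $L(w)$ be one plus the
greatest length of a string that has two disjoint occurrences in $w$.
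We will use the trivial bound $\cost{\Gamma(w)}=O(|w|)$ and the
following inequalities, in which $c_1,c_2,\eta,\kappa$ are positive
constants:
\begin{gather}
  \label{Repeat}
  P(L(X_{1:n})>c_1\log n)\le 1/n \qquad (n\ge2),
  \\
  \label{Waste}
  \limsup_{N\to\infty}f(N)\le f(n)-\E\frac{\eta}{L(X_{1:n})}
  +\frac{\kappa}{n},
  \\
  \label{Split}
  \cost{\Gamma(u)}+\cost{\Gamma(v)}-\cost{\Gamma(uv)}
  \le c_2\voc{\Gamma(uv)}\,L(uv)\log|uv|.
\end{gather}
They are Lemmas \ref{lemRepeat}, \ref{lemWaste}, and \ref{lemSplit},
respectively.

By (\ref{Repeat}) and (\ref{Waste}), there is $c_3>0$ such that for
large $n$
\begin{align}
  \label{Gap}
  f(n)-\limsup_{N\to\infty}f(N)\ge \frac{c_3}{\log n}.
\end{align}
Next, apply (\ref{Split}) to $u=X_{1:n}$ and $v=X_{n+1:2n}$ and take
expectations. The left-hand side is always $O(n)$, so the event
$L(uv)>c_1\log 2n$ contributes only $O(1)$. Since
$\voc{\cdot}\ge1$, stationarity gives
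\begin{align}
  \label{Step}
  f(n)-f(2n)\le c_4\,\frac{\log^2 n}{n}\,\E\voc{\Gamma(X_{1:2n})}.
\end{align}
If (\ref{Main}) failed, the right-hand side of (\ref{Step}) would be
$o(j^{-2})$ at $n=2^j$. Summing over $j\ge k$ would give
$f(2^k)-\limsup_N f(N)\le o(1/k)$, contrary to (\ref{Gap}). This
proves Theorem \ref{theoMain}.

By Jensen's inequality, (\ref{Main}) makes the upper limit in
(\ref{Claim}) infinite for all $\beta<1$ and $p\ge1$. This proves
Theorem \ref{theoFacts}.

\section{Grammar-based codes}
\label{secCodes}

Let $\X=\{0,\dots,D_X-1\}$. The output alphabet has $D\ge2$ letters,
and logarithms are taken to base $D$.

\subsection{Local encoders and minimal transforms}
\label{ssecDefs}

We first recall the definitions of \cite{D11}. A grammar is written,
rule after rule, as a \emph{list} of integers. A terminal $x$ is
written as $x$, and a nonterminal $A_j$ standing in $\alpha_i$ as
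$D_X+1+j-i$. Each rule is closed by $D_X$, except for the last one,
which is closed by the \emph{end marker} $D_X+1$. The integers are
encoded with a prefix-free code whose lengths $\ell(j)\ge1$ are
nondecreasing and satisfy $\limsup_j\ell(j)/\log j=1$. We call
$\ell(j)$ the \emph{cost} of the entry $j$, and $\cost{\G}$ is the
total cost of the list. This is \emph{relative} indexing. Under
\emph{absolute} indexing, $A_j$ is always written as $D_X+j$. The
present section applies to both.

A grammar is \emph{flat} if $\alpha_2,\dots,\alpha_V\in\X^+$. It is a
\emph{block grammar} if, for some $k$, these rules lie in $\X^k$ and
$\alpha_1$ is a string of nonterminals, containing each of
$A_2,\dots,A_V$, followed by fewer than $k$ terminals. There are three
kinds of operations:
\begin{itemize}
\item \emph{Deleting} a secondary $A_i$ substitutes $\alpha_i$ for it
  everywhere, drops its rule, and renumbers the later nonterminals.
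\item \emph{Flattening} replaces each secondary rule with its
  expansion.
\item \emph{Cropping} to a prefix or a suffix of the generated string
  erases the symbols of $\alpha_1$ that lie outside it. A symbol that
  straddles the cut is replaced with the terminals it contributes.
\end{itemize}
\begin{definition}
  Let a class $\J$ contain all block grammars and be closed under
  these operations. A transform $\Gamma$ is \emph{admissibly minimal}
  if each $\Gamma(w)$ has the least cost among the grammars in $\J$
  that generate $w$.
\end{definition}

Fix such a $\Gamma$. Comparison with the block grammar $(w)$ gives
\begin{align}
  \label{Trivial}
  \voc{\Gamma(w)}\le\cost{\Gamma(w)}=O(|w|).
\end{align}
Every nonterminal of $\Gamma(w)$ appears in the derivation tree and
has a nonempty expansion. Indeed, the first nonterminal missing from
the tree would occur in no rule, and the last one with an empty
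expansion would have an empty rule. Deleting either would lower the
cost.

Call a nonterminal \emph{single} if it labels exactly one node of the
derivation tree, and \emph{shared} if it labels more. The parent of a
single nonterminal is single. Hence, if we start from $A_1$ and
rewrite only the single nonterminals, we use each of their rules
exactly once. The result is a string of terminals and shared
nonterminals, whose entries we call \emph{tokens}. The tokens cut $w$
into consecutive pieces. Each piece has at most $L(w)$ letters,
because two nodes with the same label cover disjoint parts of $w$.

For $w=uv$, the \emph{left half} of $\Gamma(w)$ is obtained by
erasing, in the rules of single nonterminals, the tokens that lie
in~$v$. A token that straddles the cut is replaced with the terminals
it contributes to $u$. Rules may become empty, but none is dropped or
renumbered. The \emph{right half} is defined symmetrically. The halves
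generate $u$ and $v$.
\begin{definition}
  $\Gamma$ is \emph{splittable} if both halves of $\Gamma(uv)$ belong
  to $\J$ for all $u,v\in\X^+$.
\end{definition}
\begin{lemma}
  \label{lemSplittable}
  An admissibly minimal transform is splittable in each of the
  following cases:
  \begin{enumerate}
  \item[(a)] $\J$ is the class of all grammars;
  \item[(b)] in every $\Gamma(w)$, each secondary nonterminal occurs
    at least twice on the right-hand sides;
  \item[(c)] $\J$ consists of flat grammars;
  \item[(d)] the indexing is absolute.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Case (a) is trivial. In case (b) only $A_1$ is single, so the halves
  are croppings. In cases (c) and (d), deleting a nonterminal that
  occurs once removes two entries of the list and increases no other
  entry. So minimality implies (b).
\end{proof}

\subsection{The price of the end marker}

The end marker is written only once, but every other entry of the list
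pays for the room that it takes in the prefix-free code. A block
grammar for a much longer text recovers this loss.
\begin{lemma}
  \label{lemWaste}
  There are $\eta,\kappa>0$ such that (\ref{Waste}) holds for every
  stationary process and every $n$.
\end{lemma}
\begin{proof}
  Kraft's inequality gives
  $\sigma:=\sum_{j\ne D_X+1}D^{-\ell(j)}<1$. Choose $\eta>0$ with
  $D^\eta\sigma<1$, and define $\kappa$ by
  $D^\kappa=\sum_{t\ge0}(D^\eta\sigma)^t$. For $w\in\X^n$ put
  \[
    g(w):=\cost{\Gamma(w)}-\eta n/L(w)+\kappa.
  \]
  The list of $\Gamma(w)$ determines $w$. It consists of some number
  $t$ of entries different from the end marker, followed by the end
  marker. Counting tokens gives $t\ge n/L(w)$. Therefore
  \[
    \sum_{w\in\X^n}D^{-g(w)}
    \le D^{-\kappa}\sum_{t\ge0}D^{\eta t}\sigma^t=1.
  \]

  Fix $m\ge1$ and extend $g$ to blocks $b=w_1\dots w_m$, where
  $w_i\in\X^n$, by $g(b):=\sum_i g(w_i)$. Then also
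  $\sum_b D^{-g(b)}\le1$. Cut $X_{1:N}$ into such blocks and a
  remainder, and form the block grammar whose secondary rules are the
  distinct blocks that occur, sorted by increasing $g$. If $b$ is the
  $r$-th of them, then $rD^{-g(b)}\le1$, that is, $\log r\le g(b)$.
  So for any $\epsilon>0$ each occurrence of $b$ costs
  \[
    \ell(D_X+1+r)\le(1+\epsilon)g(b)+K_\epsilon,
  \]
  where $K_\epsilon\ge0$ depends only on $\epsilon$ and the encoder.
  The rest of the list has a cost bounded independently of $N$. By
  minimality and stationarity,
  \[
    \limsup_{N\to\infty}f(N)
    \le(1+\epsilon)\frac{\E g(X_{1:n})}{n}+\frac{K_\epsilon}{mn}.
  \]
  Let $m\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{A bound for the vocabulary size}

\begin{lemma}
  \label{lemSplit}
  If $\Gamma$ is splittable, then (\ref{Split}) holds for all
  $u,v\in\X^+$.
\end{lemma}
\begin{proof}
  Put $V=\voc{\Gamma(uv)}$ and $L=L(uv)$. By minimality,
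  $\cost{\Gamma(u)}+\cost{\Gamma(v)}$ is at most the total cost of the
  two halves of $\Gamma(uv)$. A token that does not straddle the cut
  survives in exactly one half, at the same cost. So the halves exceed
  $\Gamma(uv)$ by at most one copy of the following: $V$ closing
  marks, $V-1$ occurrences of single nonterminals, $V-1$ rules of
  shared nonterminals with at most $L$ symbols each, and $L$ terminals
  that replace the straddling token. These are at most $3VL$ entries.
  Each costs at most $\ell(D_X+V)$, which is $O(\log|uv|)$ by
  (\ref{Trivial}).
\end{proof}

\section{An example of a non-splittable transform}
\label{secExample}

This section proves Theorem \ref{theoExample}. The indexing is
relative and $D=2$. We will add to the block grammars some cheap
grammars with small vocabularies, built so that the operations of
Subsection \ref{ssecDefs} cannot extract from them a cheap grammar for
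a much shorter text.

\subsection{The construction}

\textbf{The process:} We use a variant of the Santa Fe process of
\cite{D11}. Let $Y_i$ be IID, equal to $\#$ with probability $1/128$
and to each of $0$ and $1$ with probability $127/256$. Let $Z_b$, for
$b\in\{0,1\}^*$, be independent fair bits, independent of $(Y_i)$. Put
$X_i=Y_i$ if $Y_i\ne\#$. Otherwise put $X_i=\#_{Z_b}$, where $b$ is
the binary word between position $i$ and the preceding $\#$. Thus
$D_X=4$. The \emph{shape} of a string is obtained by erasing the
subscripts. Let $\iota(w)$ be minus the logarithm of the probability
of the shape of $w$ under $(Y_i)$. It is additive, and
$|w|\le\iota(w)\le7|w|$.

The process is stationary and satisfies (\ref{FE}) with $K=1$ and
$c=1/2$. The fact $Z_b$ can be read from any occurrence of the shape
$\#b\#$. The probability that $X_{1:n}$ contains none is at most
$(1-2^{-\iota(\#b\#)})^{\lfloor n/(|b|+2)\rfloor}$. Since
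$0.98\,\iota(0)<1$, this tends to zero uniformly over
$|b|\le0.98\log n$. So the premise of Theorem \ref{theoFacts} holds
with $\beta=0.98$.

\medskip
\textbf{The encoder:} Let $Q\ge225$ be a perfect square, to be fixed
later. Let $\ell(j)$ be the least square $t\ge Q$ with $j<2^t/t$. Then
$\ell$ is nondecreasing, $\log j<\ell(j)\sim\log j$, and every
terminal costs $Q$. Moreover,
\[
  \theta:=3\cdot2^{-Q}+\sum_j2^{-\ell(j)}
  \le3\cdot2^{-Q}+\sum_{m\ge\sqrt Q}\frac{2}{m^2}
\]
tends to zero as $Q\to\infty$. In particular, for large $Q$ there is a
prefix-free code with these lengths.

\medskip
\textbf{The class of grammars:} For every sufficiently large $N$ and
every $W\in\X^N$ of positive probability we build a grammar $\G_W$. As
in Tunstall coding \cite{Tunstall}, call a string a
\emph{$t$-phrase} if it has $\iota\ge t-\log t-10$ while no proper
prefix of it does. The shapes of $t$-phrases form a prefix-free set,
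and each has probability above $8t2^{-t}$. Within $W$, a shape
determines all subscripts but the first. So $W$ contains fewer than
$2^t/(4t)$ distinct $t$-phrases.

Let $t_1$ and $t_2$ be the largest squares not exceeding $0.01\log N$
and $0.95\log N$. Call $t_1$-phrases \emph{short} and $t_2$-phrases
\emph{long}. Parse $W$ from the left into \emph{cycles}, each made of
$100$ short phrases and one long phrase, for as long as at least
$N^{0.99}$ letters are left over. These letters form the \emph{tail}.
For large $N$:
\begin{itemize}
\item a short phrase has $\iota\ge0.009\log N$, and so has more than
  $0.001\log N$ letters;
\item a long phrase has $\iota\ge0.94\log N$, and so has at least a
  tenth of the letters of its cycle;
\item a cycle has $\iota\le1.95\log N$.
\end{itemize}
Group the phrases into $M\le N^{0.9}$ consecutive batches of at most
$\lceil N^{0.1}\rceil$ phrases. The rules of $\G_W$ come in the order
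\[
  R_1,\ \Delta_1,\ R_2,\ \Delta_2,\ \dots,\ R_M,\ \Delta_M,\ \Delta_*.
\]
Here $\Delta_i$ has one flat rule for each distinct short phrase of
batch $i$, and $\Delta_*$ has one for each distinct long phrase. The
rule of $R_i$ writes batch $i$ with the nonterminals of $\Delta_i$ and
$\Delta_*$. It ends with $R_{i+1}$ if $i<M$, and with the tail if
$i=M$.

For large $N$ we have
\[
  4+\voc{\G_W}\le4+M(1+2^{t_1})+\frac{2^{t_2}}{4t_2}
  <\frac{2^{t_2}}{t_2}\le N^{0.95}.
\]
So every entry costs at most $t_2$. By relative indexing, an
occurrence of a short phrase costs at most $t_1$. Thus each of the
$O(N/\log N)$ phrases costs at most its $\iota$ plus $O(\log\log N)$,
and everything else costs $O(N^{0.99})$ in total. Hence
\begin{align}
  \label{Cheap}
  \cost{\G_W}\le\iota(W)+O(N\log\log N/\log N).
\end{align}

A \emph{descendant} of a grammar is the result of any finite, possibly
empty, sequence of deletions, flattenings, and croppings. Let $\J$
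consist of the descendants of block grammars and of the grammars
$\G_W$, and let $\Gamma$ be minimal in $\J$. Then $\Gamma$ is
admissibly minimal.

\subsection{A bound for the competing grammars}

\begin{lemma}
  \label{lemCompete}
  If $Q$ is large enough, there is $c_5>0$ such that the following
  holds for $w=X_{1:n}$ with probability $1-O(1/n)$. Every grammar for
  $w$ that descends from a block grammar, or from a $\G_W$ with
  $|W|^{0.99}>n$, costs at least $\iota(w)+c_5n/\sqrt{\log n}$.
\end{lemma}
\begin{proof}
  Let $n$ be large. The operations only trim the text and remove nodes
  from the derivation tree. A surviving secondary node covers the same
  letters as before. Also, each letter not covered by a shared
  nonterminal is written as a separate terminal and costs $Q$.

  For positions $i<j$, consider the shortest string starting at $i$
  that has $\iota\ge3\log n$. The probability that it ends before $j$
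  and recurs at $j$ is at most $n^{-3}$. So, discarding an event of
  probability at most $1/n$, we may assume:
  \begin{itemize}
  \item[($*$)] No shared nonterminal of a grammar for $w$ has an
    expansion with $\iota\ge3\log n$.
  \end{itemize}

  \emph{Descendants of $\G_W$.} Put $N=|W|$. The expansions of
  $R_2,\dots,R_M$ contain the tail and are longer than $w$, so these
  nonterminals do not appear in the derivation tree. Thus $\alpha_1$
  consists of terminals and of phrase nonterminals standing in their
  original places.

  Suppose that $n\le N^{0.3}$. By ($*$), no long phrase is shared. If
  no short phrase is shared either, all $n$ letters cost $Q$.
  Otherwise ($*$) gives $\log N=O(\log n)$, so at least
  $n/10-O(\log n)$ letters of $w$ lie in long phrases or in the tail,
  and these cost $Q$ each. In both cases the cost exceeds
  $8n\ge\iota(w)+n$.

  Suppose that $n>N^{0.3}$. A short phrase written in terminals costs
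  more than $0.19\log N$, and so does any entry above $N^{0.19}$. The
  nonterminal of a short phrase is used at most
  $\lceil N^{0.1}\rceil$ times. Hence all but $O(N^{0.29})$ of the
  short phrases inside $w$ cost at least $0.19\log N$. Apart from
  these exceptions, a cycle costs at least $19\log N$, which is more
  than nine times its $\iota$. The same ratio holds for the letters of
  the tail. So the cost is at least
  $9\iota(w)-O(N^{0.29}\log N)\ge\iota(w)+n$.

  \emph{Descendants of block grammars.} Let $k$ be the block length.
  If $k\ge3\log n$, then by ($*$) the cost is at least $Qn$. So let
  $k<3\log n$. The nonterminals of $\alpha_1$ cover blocks of a grid
  with step $k$ and some phase $r<k$. Let $u_1,\dots,u_m$ be the
  shapes of the complete blocks of this grid. For fixed $k$ and $r$
  they are IID. Let $\Delta=(v_1,\dots,v_d)$ list the shapes of the
  secondary rules, and put
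  \[
    q(u):=\min\bigl(\{Qk\}\cup\{\ell(5+j):v_j=u\}\bigr),
    \qquad x_i:=q(u_i)-\iota(u_i).
  \]
  With $x^-:=\max(-x,0)$, the cost of the grammar exceeds $\iota(w)$
  by at least
  \begin{align}
    \label{Excess}
    Qkd+\sum_i|x_i|-2\sum_i x_i^- -14k.
  \end{align}

  For fixed $k,r,\Delta$ we have
  $\E2^{x_i^-}\le1+\sum_u2^{-q(u)}\le1+\theta$. By Markov's
  inequality, the bound
  \begin{align}
    \label{Negative}
    \sum_i x_i^-\le m\log(1+\theta)+3kd+2\log n
  \end{align}
  fails with probability at most $8^{-kd}n^{-2}$. There are $3^{kd}$
  lists of length $d$. So (\ref{Negative}) holds for all $k,r,\Delta$
  at once with probability $1-O(1/n)$.

  Let $\rho_i$ be the distance from $\iota(u_i)$ to the nearest
  perfect square. Then $\rho_i\le7k$. Also $|x_i|\ge\rho_i$, because
  $q(u_i)$ is a square or equals $Qk$. We claim that
  $\E\rho_i\ge\gamma\sqrt k$ for all $k\ge1$, where $\gamma>0$ does
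  not depend on $Q$. Indeed, $\iota(u_i)$ is an affine function of a
  binomial variable, with the irrational slope $\log127-1$. So
  $\E\rho_i>0$ for each $k$. For large $k$, with probability at least
  $3/4$ it lies within $O(\sqrt k)$ of its mean, which is of order
  $k$. Only $O(1)$ squares lie within $\sqrt k$ of this window, and
  any interval of length $\epsilon\sqrt k$ has probability
  $O(\epsilon+k^{-1/2})$. Taking $\epsilon$ small proves the claim.

  By Hoeffding's inequality, $\sum_i\rho_i\ge\gamma m\sqrt k/2$ for
  all $k<3\log n$ and all $r$, with probability $1-O(1/n)$. Fix $Q$ so
  large that $\theta\le1$ and $2\log(1+\theta)\le\gamma/4$. Then
  (\ref{Negative}) shows that (\ref{Excess}) is at least
  $\gamma m\sqrt k/4-O(\log n)$. Since $m\ge n/k-2$, this is at least
  $c_5n/\sqrt{\log n}$.
\end{proof}

By (\ref{Cheap}), the grammar $\G_w$ is cheaper than all the grammars
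in Lemma \ref{lemCompete} when $n$ is large. So with probability
$1-O(1/n)$, the grammar $\Gamma(X_{1:n})$ descends from a $\G_W$ with
$|W|^{0.99}\le n$. The operations add no rules, so it then has at most
$|W|^{0.95}\le n^{0.96}$ nonterminals. Using (\ref{Trivial}) on the
remaining event, we obtain
\[
  \E\voc{\Gamma(X_{1:n})}^2\le n^{1.92}+O(n)
  =o\bigl((n^{0.98}/\log n)^2\bigr).
\]
This proves Theorem \ref{theoExample}.

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{A bound for the longest repeat}
\label{appRepeat}

\begin{lemma}
  \label{lemRepeat}
  Every finite-energy process satisfies (\ref{Repeat}) for some $c_1$.
\end{lemma}
\begin{proof}
  If $L(X_{1:n})>k$, then $X_{i+1:i+k}=X_{j+1:j+k}$ for some $i,j$
  with $0\le i\le j-k$ and $j<n$. Conditioning on $X_{1:j}$ fixes the
  first of these blocks, so by (\ref{FE}) the equality has probability
  at most $Kc^k$. Hence $P(L(X_{1:n})>k)\le n^2Kc^k$, which is at most
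  $1/n$ for a suitable $k=O(\log n)$.
\end{proof}

\end{document}
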